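# Modelling turbulent floods with exact coefficients and a proven error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a shallow flood governed by the $k$-$\epsilon$ equations of turbulence. Mei, Roberts & Li reduced these, formally and with the help of artificial parameters, to equations for the depth and three depth averages. We prove that such a reduction is valid for hydrostatic flow, in three dimensions and over uneven ground, when vertical mixing is the fastest process and the data are analytic and near a reference profile. The new derivation: uses the physical boundary conditions throughout; gives the principal coefficients in closed form; and bounds the error of a model of any order up to 28.

**AMS subjects:** 76F60, 35K65, 37L10.

## 1 Introduction

Consider a layer of turbulent water whose depth and speed change only over distances of many depths. If mixing across the layer is fast, a few depth averages should suffice to predict the flow. Rastogi & Rodi [2] obtained such a description by averaging the $k$-$\epsilon$ equations. Mei, Roberts & Li [1] instead resolved the vertical structure by centre manifold techniques. They found evolution equations for the depth $\eta$ and for the averages $\bar u$, $\bar k$, $\bar\epsilon$ of velocity, turbulent energy and dissipation.

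Their derivation is formal, as they emphasise. It alters the surface conditions with an artificial parameter $\gamma$, and sums a series at $\gamma=1$ on numerical evidence of convergence. They name two obstacles to a proof: the nonlinearities are singular at the state of rest, and the manifold is infinite dimensional.

Later models, based on the $k$-$\omega$ [3], Smagorinsky [4] and mixing-length [5] closures, are also formal. Roberts [6] and Bunder & Roberts [7] support slowly varying models through Taylor expansions about each station. Their nonlinearities are polynomial, and their error is expressed in terms of higher derivatives of the unknown solution. Bresch & Noble [8] justify a shallow water model for laminar flow. The existence theory of Yuan & Qin [9] for the $k$-$\epsilon$ equations needs $k$ bounded away from zero, whereas here $k$ vanishes on the bed. We know of no earlier proof that a depth-averaged model approximates the $k$-$\epsilon$ equations.

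We construct and justify a hierarchy of such models. A low-order member is

$$\eta_t=-\nabla\cdot(\eta\bar u),\tag{1a}$$

$$\bar u_t-\frac{\bar u}{\bar k}\bar k_t\approx c_0\Big[g(\theta-\nabla\eta)+\frac{\bar\epsilon\bar u}{\bar k}\Big]-\frac\pi6\frac{r|\bar u|^2\bar u}{\bar k}-c_1\bar k\,\bar u\cdot\nabla\Big(\frac{\bar u}{\bar k}\Big),\tag{1b}$$

$$\bar k_t\approx-r\bar k-c_2\bar\epsilon+c_3r|\bar u|^2-\bar k\big[c_4\nabla\cdot\bar u+\bar u\cdot\nabla(c_5\log\eta+c_6\log\bar\epsilon+c_7\log r)\big],\tag{1c}$$

$$\bar\epsilon_t\approx-\frac{\pi C_2}{2M^2}\frac{\bar\epsilon^2}{\bar k}+\frac{\pi C_1}{3}\frac{r\bar\epsilon|\bar u|^2}{\bar k}-\bar u\cdot\nabla\bar\epsilon .\tag{1d}$$

Here $\theta$ is the bed slope, and $M=1.198140\ldots$ is the arithmetic-geometric mean of $1$ and $\sqrt2$. The rate of vertical mixing is

$$r=\frac{M^4\tilde\nu}{2\eta^2},\qquad \tilde\nu=C_\mu\frac{\bar k^2}{\bar\epsilon},$$

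and the coefficient of gravity is

$$c_0=\frac32\left(1-\frac1{\sqrt\pi}\left|\frac{\Gamma\big((3+i\sqrt{15})/8\big)}{\Gamma\big((1+i\sqrt{15})/8\big)}\right|^2\right)\approx0.9607 .\tag{2}$$

The constants $c_1,\dots,c_7$ are averages of solutions of explicit linear two-point problems (§4.1).

The main result is Theorem 4 (§4.3). When the dimensionless perturbations are at most $\delta$, the equations of §2 have a solution, and it obeys the model of order $N\le28$ with error $O(\delta^{N+1})$ plus a decaying transient. The constants do not depend on the length of the time interval. Every type of term in the fullest model of [1] occurs by order four.

The first obstacle disappears when we expand about an exactly decaying solution and divide each field by its amplitude (§3). The profile of this solution is the separable solution of a porous medium equation. Its stability as a scalar problem is due to Berryman [10] and Aronson & Peletier [11]; see [12] for finer asymptotics.

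For the second obstacle we take the local Taylor expansion of [6, 7], but sum the whole series on a shrinking domain. Shrinking the domain is the Cauchy–Kovalevskaya device, used for laminar hydrostatic flow by Paicu, Zhang & Zhang [13]. Section 5 describes what the result does and does not cover, and Appendix A contains the estimates.

## 2 The hydrostatic $k$-$\epsilon$ model of turbulent flow

Let $x\in\mathbb R^2$ be horizontal position, $y$ the height above the bed, and $\theta(x)$ the downhill gradient of the bed. The horizontal velocity is $u$ and the rate of change of $y$ is $v$. In $0<y<\eta(x,t)$,

$$\begin{aligned}
\nabla\cdot u+v_y&=0,\\
u_t+u\cdot\nabla u+vu_y&=g(\theta-\nabla\eta)+(\nu u_y)_y,\\
k_t+u\cdot\nabla k+vk_y&=(\nu k_y)_y+\nu|u_y|^2-\epsilon,\\
\epsilon_t+u\cdot\nabla\epsilon+v\epsilon_y&=\sigma^{-1}(\nu\epsilon_y)_y+C_1\frac{\bar\epsilon}{\bar k}\nu|u_y|^2-C_2\frac{\epsilon^2}{k},
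\end{aligned}\tag{3}$$

where $\nu=C_\mu k^2/\epsilon$. We use the standard constants $C_\mu=0.09$, $\sigma=1.3$, $C_1=1.44$, $C_2=1.92$, with unit Prandtl number for $k$. The boundary conditions are:

- on the bed, $u=v=k=0$ and $\nu\epsilon_y\to0$;
- on the surface, $u_y=k_y=\epsilon_y=0$ and $\eta_t+u\cdot\nabla\eta=v$.

These are the equations of [1], including its averaged time scale $\bar k/\bar\epsilon$, in the hydrostatic approximation. The omitted terms are formally quadratic in $\eta\nabla$, and so lie beyond the order of the model in [1]. Conservation of water gives (1a) exactly.

## 3 Basis of the low-dimensional model

### 3.1 Vertical mixing

Let $s(z)$ be the lemniscatic sine, defined by $s''=-2s^3$, $s(0)=0$, $s'(0)=1$. Then $s'^2=1-s^4$, and $s$ first reaches $1$ at a point $z=A$. The integrals of $s,s^2,s^3,s^4$ over $[0,A]$ are $\pi/4,\ B,\ 1/2,\ A/3$, where the second defines $B$. Classical identities of Euler and Gauss give $AB=\pi/4$ and $2B=M$.

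Replace $y$ by $z\in[0,A]$ through

$$y=\frac\eta B\int_0^zs^2\,dz,\qquad\text{so that}\qquad \bar F=\frac1B\int_0^As^2F\,dz .$$

From now on, derivatives in $x$ and $t$ are at fixed $z$. The profile $f=Ms$ has unit average. It behaves like $y^{1/3}$ at the bed and has zero gradient at the surface. Write

$$u=\sqrt{\bar k}\,V,\quad k=\bar kK,\quad\epsilon=\bar\epsilon E,\qquad V=Uf+\phi,\quad K=f+\psi,\quad E=1+\chi,$$

where $U=\bar u/\sqrt{\bar k}$ and the shape $w=(\phi,\psi,\chi)$ has zero average. The amplitudes are $a=(q,U)$, with $q=(\log\eta,\log\bar\epsilon,\log r)$. Note that $\log\bar k=q_1+\frac12(q_2+q_3)+\text{const}$.

Define $\mathcal D=r^{-1}\partial_t$, $\hat\nu=K^2/(f^2E)$, and four *multipliers*

$$\Lambda=\frac{\bar\epsilon}{r\bar k},\qquad\Theta=\frac{g\theta}{r\sqrt{\bar k}},\qquad\ell=\frac{\sqrt{\bar k}}r,\qquad\ell_g=\frac{g\eta}{r\sqrt{\bar k}} .$$

Put $G=\Theta-\ell_g\nabla q_1$. After eliminating $v$, advection of any field $F$ is

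$$\mathcal TF=u\cdot\nabla F-s^{-2}F_z\int_0^zs^2(\nabla+\nabla q_1)\cdot(u-\bar u)\,dz .$$

Equations (3) become $\mathcal Du=\sqrt{\bar k}N_u$, $\mathcal Dk=\bar kN_k$ and $\mathcal D\epsilon=\bar\epsilon N_\epsilon$, where

$$\begin{aligned}
N_u&=\tfrac12s^{-2}(\hat\nu V_z)_z+G-\mathcal Tu/(r\sqrt{\bar k}),\\
N_k&=\tfrac12s^{-2}\big[(\hat\nu K_z)_z+\hat\nu|V_z|^2\big]-\Lambda E-\mathcal Tk/(r\bar k),\\
N_\epsilon&=\tfrac12s^{-2}\big[\sigma^{-1}(\hat\nu E_z)_z+C_1\hat\nu|V_z|^2\big]-C_2\Lambda E^2/K-\mathcal T\epsilon/(r\bar\epsilon).
\end{aligned}\tag{4}$$

With $\Pi F=F-f\bar F$, they are equivalent to

$$\begin{gathered}
\mathcal Dq_1=-\frac{\nabla\cdot(\eta\bar u)}{r\eta},\quad\mathcal Dq_2=\bar N_\epsilon,\quad\mathcal Dq_3=2\bar N_k-\bar N_\epsilon-2\mathcal Dq_1,\quad\mathcal DU=\bar N_u-\tfrac12U\bar N_k,\\
\mathcal D\phi=\Pi(N_u-\tfrac12V\bar N_k),\qquad\mathcal D\psi=N_k-K\bar N_k,\qquad\mathcal D\chi=N_\epsilon-E\bar N_\epsilon .
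\end{gathered}\tag{5}$$

Let $X$ be the space with norm $\|s^2F\|_{L^2(0,A)}$. Let $Y_D$ and $Y_N$ consist of the $F\in H^2(0,A)$ with $F_z(A)=0$ and, respectively, $F(0)=0$ or $F_z(0)=0$. Let $\mathcal X$ be the space of shapes with components in $X$. Let $\mathcal Y$ be the space of shapes with $\psi$ and the components of $\phi$ in $Y_D$, and $\chi\in Y_N$. The space $\mathcal Y$ encodes the boundary conditions.

Linearising (4) produces the operators

$$\mathcal A\phi=\tfrac12s^{-2}\phi_{zz},\qquad\mathcal K\psi=\tfrac12s^{-2}(\psi_z+2s'\psi/s)_z,\qquad\mathcal C\chi=\tfrac12s^{-2}(f_z\chi)_z .$$

Both $\mathcal A$ and $\mathcal K$ have domain $Y_D$, and $\mathcal A_N$ denotes $\mathcal A$ with domain $Y_N$. Observe that $\mathcal Af=-f$ and $\mathcal Kf=-3f$. Write (5) as

$$\mathcal Da=\mathcal Q(a,w),\qquad\mathcal Dw=Lw+\mathcal R(a,w),\tag{6}$$

$$Lw=\big(\Pi(\mathcal A+\tfrac12)\phi,\ \ \Pi[(\mathcal K+1)\psi-\mathcal C\chi],\ \ \sigma^{-1}\mathcal A_N\chi\big).$$

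In these variables the nonlinearities are smooth.

**Lemma 1.** *Each of $\mathcal Q$ and $\mathcal R$ is a finite sum of terms of three kinds:*

1. *$H(U,w)$;*
2. *$H(U,w)$ times $\Lambda$ or a component of $\Theta$;*
3. *$\ell$ or $\ell_g$ times $H(U,w)$ applied to a first horizontal derivative of $(a,w)$.*

*Each $H$ is analytic near the origin of $\mathbb R^2\times\mathcal Y$. Its values lie in $\mathbb R^5\times\mathcal X$, or, for the third kind, in the bounded operators on that space.*

*Terms of the first kind are at least quadratic in $\mathcal R$, $\mathcal Dq_1$ and $\mathcal Dq_2$. In $\mathcal Dq_3$ and $\mathcal DU$ they are $-2$ and $-U/2$ respectively, plus $O(\|w\|_{\mathcal Y}+|U|^2)$.*

*Proof.* The formula $\psi(z)/z=\int_0^1\psi_z(tz)\,dt$ shows that $\psi\mapsto\psi/s$ is bounded from $Y_D$ to $H^1$. Since $H^1$ is a Banach algebra, $\hat\nu$ and $s/K$ are analytic $H^1$-valued functions of $w$. Hence the diffusion, production and dissipation terms in (4) are analytic with values in $X$. For advection,

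$$\|\mathcal TF\|_X\le\|u\|_\infty\|\nabla F\|_X+C\|F_z\|_{L^2}\|(\nabla+\nabla q_1)\cdot(u-\bar u)\|_X .$$

Averaging is bounded on $X$. The last claims follow from $\mathcal Af=-f$ and from the zero average of the diffusion term in $N_\epsilon$. ∎

When the multipliers and $U$ vanish, $w=0$ is an exact solution with $\mathcal D\log\bar k=-1$. Appendix A.1 proves that all other vertical modes decay much faster.

**Lemma 2.** *The operator $L$, with domain $\mathcal Y$, generates an analytic semigroup on $\mathcal X$. Its spectrum consists of the eigenvalues*

$$\tfrac12-(4n+1)(2n+1),\qquad1-(4n+3)(2n+1),\qquad-2n(4n+1)/\sigma,\qquad n\ge1 .$$

The three families begin at $-29/2$, $-20$ and $-100/13$.

### 3.2 Approximating the slow manifold

We seek $w$ as a polynomial in the small quantities by making the residual of (6) vanish order by order, as in [14]. A *monomial* is a product of the following factors, regarded as independent symbols:

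- *counted* factors $\Lambda$, $\ell$, $\ell_g$, and the components of $\partial^\alpha U$ and of $\Theta_\alpha=g\,\partial^\alpha\theta/(r\sqrt{\bar k})$, with $|\alpha|\ge0$;
- *uncounted* factors $\partial^\alpha q_i$, with $|\alpha|\ge1$.

The total order of its derivatives must equal its number of factors $\ell$ and $\ell_g$. Its *degree* is the number of counted factors. There are finitely many monomials of each degree.

Time derivatives are computed by the chain rule, using

$$\mathcal D\,\partial^\alpha a=(\nabla+\nabla q_3)^\alpha\mathcal Q .\tag{7}$$

**Proposition 3.** *Let $1\le N\le28$. There is a unique polynomial $w^N(a)$ of degree at most $N$, with coefficients in $\mathcal Y$, no constant term and no term linear in $U$ alone, that satisfies (6) up to terms of degree $N+1$ and higher.*

*Proof.* Write $w^N=w_1+\dots+w_N$ by degree, and let $\mathcal D_0$ be the part of $\mathcal D$ that preserves degree. At degree zero, $\mathcal Dq=(0,0,-2)$.

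The term $w_1$ contains no $U$ and is forced only by $\Lambda$ and $G$. Once $w_1$ is found, $\mathcal D_0U=-U/2+c_0G$ for some constant $c_0$.

By (7), $\mathcal D_0$ multiplies each factor by the following *rate*.

| factor | $\Lambda$ | $\ell$ | $\ell_g,\ \Theta_\alpha$ | $\partial^\alpha U$ | $\partial^\alpha q_1,\ \partial^\alpha q_2$ | $\partial^\alpha q_3$ |
|---|---|---|---|---|---|---|
| rate | $3$ | $3/2$ | $5/2$ | $-1/2$ | $0$ | $-2$ |

It also adds terms that have either fewer $U$-factors, or equally many $U$-factors and more $q_3$-factors. Thus $\mathcal D_0$ is triangular on the monomials of each degree $n$, and its eigenvalues are sums of rates.

A monomial has at most one $q_3$-factor for each factor $\ell$ or $\ell_g$. So the eigenvalues are multiples of $1/2$ that are at least $-n/2\ge-14$. The only eigenvalue of $L$ in $[-14,\infty)$ is $-100/13$. The two spectra are therefore disjoint.

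At degree $n$ the equation is $(\mathcal D_0-L)w_n=F_n$. The right-hand side depends only on $w_1,\dots,w_{n-1}$, for two reasons. First, $\mathcal R$ has no term linear in $w$ alone. Second, $w_n$ alters $\mathcal Q$ at degree $n$, and this affects $\mathcal Dw$ only at higher degree, because $w$ has no term linear in $U$ alone.

Back substitution with the resolvents $(\omega-L)^{-1}:\mathcal X\to\mathcal Y$ now determines $w_n$ uniquely. ∎

The *model of order $N$* is $\mathcal Da=\mathcal Q^N(a)$, where $\mathcal Q^N$ comprises the terms of $\mathcal Q(a,w^N)$ of degree at most $N$.

## 4 Constructing the low-dimensional model

### 4.1 The evolution to low order

Give $U$ and $\ell$ weight one, $\Lambda$ weight two, and $\Theta$ and $\ell_g$ weight three. Model (1) consists of all the terms of weight at most three.

We may solve weight by weight with the same rates. The term $c_0G$ in $\mathcal D_0U$ raises weight, so in this subsection it is omitted from $\mathcal D_0$. Reversing $x$, $u$ and $\theta$ preserves the equations, so $\psi$ and $\chi$ contain only even weights and $\phi$ only odd weights. Nothing forces $w$ at weight one.

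Define the profiles

$$P=\tfrac12s^{-2}f_z^2,\qquad J=s^{-2}f_z\int_0^zs^2(f-1)\,dz .$$

The integrals in §3.1 give $\bar P=\overline{f^2}=\pi/3$ and $\overline{1/f}=\pi/(2M^2)$. The forcing of weight two is

$$\begin{aligned}
\text{in }N_k:&\quad-\Lambda+|U|^2P-r^{-1}\big[f^2\,\bar u\cdot\nabla\log\bar k-J(\nabla\cdot\bar u+\bar u\cdot\nabla q_1)\big],\\
\text{in }N_\epsilon:&\quad-C_2\Lambda/f+C_1|U|^2P-r^{-1}f\,\bar u\cdot\nabla q_2 .
\end{aligned}\tag{8}$$

**Dissipation.** Averaging the second line of (8) gives (1d).

**Turbulent energy.** The forcing (8) is a combination of the following eigenvectors of $\mathcal D_0$:

- $\Lambda$, with rate $3$;
- $|U|^2$ and $\bar u\cdot\nabla q_3/r$, with rate $-1$;
- $\bar u\cdot\nabla q_1/r$, $\ \bar u\cdot\nabla q_2/r$ and $(\nabla\cdot\bar u-\frac12\bar u\cdot\nabla q_3)/r$, with rate $1$.

Take one of rate $\omega$, with profile $F$ in $N_k$ and profile $F^\epsilon$ in $N_\epsilon$. Let $\Phi$ be its contribution to $\bar N_k$. Then (5) gives

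$$\chi=(\omega-\sigma^{-1}\mathcal A_N)^{-1}(F^\epsilon-\overline{F^\epsilon}),\qquad(\omega-1-\mathcal K)\psi=F-\mathcal C\chi-\Phi f .$$

Since $\mathcal Kf=-3f$, the condition $\bar\psi=0$ yields

$$\Phi=\Phi_\omega[F,F^\epsilon]:=(\omega+2)\,\overline{(\omega-1-\mathcal K)^{-1}(F-\mathcal C\chi)} .$$

Collecting terms gives (1c), with

$$\begin{gathered}
c_2=\Phi_3[1,C_2/f],\qquad c_3=\Phi_{-1}[P,C_1P],\qquad c_4=-\Phi_1[J,0],\\
c_5=\Phi_1[f^2-J,0],\qquad c_6=\Phi_1[\tfrac12f^2,f],\qquad c_7=\tfrac12\Phi_{-1}[f^2-J,0]+\tfrac12\Phi_1[J,0].
\end{gathered}$$

**Velocity.** The fields $u$ and $k$ share one diffusion operator. As in Crocco's integral, it pays to combine them, so put $\tilde\phi=V-UK$. This has zero average, and at weight three

$$(\mathcal D_0-\tfrac12-\mathcal A)\tilde\phi=G+\Lambda U-|U|^2UP-\frac{\bar k}rf^2\,U\cdot\nabla\Big(\frac{\bar u}{\bar k}\Big)-f\sqrt{\bar k}\,\mathcal D\Big(\frac{\bar u}{\bar k}\Big).$$

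The first four terms on the right have rates $\frac52,\frac52,-\frac32,\frac12$. Since $\mathcal Af=-f$, a term of rate $\omega$ and profile $F$ contributes

$$\Psi_\omega[F]=(\omega+\tfrac12)\,\overline{(\omega-\tfrac12-\mathcal A)^{-1}F}$$

to $\sqrt{\bar k}\,\mathcal D(\bar u/\bar k)$. The identity $(\mathcal A+2)f^2=2P$ gives $\Psi_{-3/2}[P]=\frac12\overline{f^2}=\pi/6$. This yields (1b), with $c_0=\Psi_{5/2}[1]$ and $c_1=\Psi_{1/2}[f^2]$.

### 4.2 Coefficients in closed form

We have $(2-\mathcal A)^{-1}1=(1-H)/2$, where $H_{zz}=4s^2H$, $H(0)=1$ and $H_z(A)=0$. Integrating this equation gives $\bar H=-H_z(0)/(2M)$.

In the variable $s^4$ the equation is hypergeometric, and

$$H\propto{}_2F_1(b,b^*;\tfrac12;1-s^4),\qquad b=(1+i\sqrt{15})/8,$$

where a star denotes the complex conjugate. The connection formula [17, 15.3.6] gives

$$H_z(0)=\frac{\Gamma(-1/4)}{\Gamma(1/4)}\left|\frac{\Gamma(1/2-b)}{\Gamma(b)}\right|^2 .$$

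Now $c_0=\frac32(1-\bar H)$ and $M=2\sqrt\pi\,\Gamma(3/4)/\Gamma(1/4)$, which proves (2).

The table compares the exact coefficients with the estimates in [1].

| term | exact coefficient | value | estimate in [1] |
|---|---|---|---|
| drag, $-\tilde\nu\bar u/\eta^2$ | $M^4/2$ | 1.03039 | 1.030 |
| gravity, $g(\theta-\nabla\eta)$ | $c_0$ | 0.9607 | 0.961 |
| loss to the bed, $-\bar k^3/(\eta^2\bar\epsilon)$ | $C_\mu M^4/2$ | 0.092735 | 0.0927 |
| decay, $-\bar\epsilon^2/\bar k$ | $\pi C_2/(2M^2)$ | 2.10090 | 2.101 |
| production, $\tilde\nu\bar\epsilon\bar u^2/(\bar k\eta^2)$ | $\pi C_1M^4/6$ | 1.55379 | 1.552 |

Only the last estimate needs correction.

Model (1) also implies a relation among coefficients that were computed separately in [1]. The coefficient of $\bar\epsilon\bar u/\bar k$ in $\bar u_t$ must be $c_0-c_2$. Table 1 of [1] gives $-0.09\times0.35950$ for this coefficient and $0.99307$ for $c_2$. These imply $c_0\approx0.9607$, which is an independent check on (2).

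### 4.3 The error of the model

Fix a station $x_0$, a length $\rho$ and a number $T>0$. A subscript $0$ on a field or multiplier denotes its initial value at $x_0$. For a function with Taylor coefficients $F_\alpha$ about $x_0$, put

$$\|F\|_\rho=\sum_\alpha(1+|\alpha|)\rho^{|\alpha|}\|F_\alpha\|,$$

with shapes measured in $\mathcal Y$. The number of elapsed mixing times is $\tau=\frac12\log(1+2r_0t)$.

Dissipation, advection and gravity on $0\le\tau\le T$ are measured by

$$\delta_\Lambda=e^{3T}\Lambda_0,\qquad\delta_\ell=e^{3T}\frac{\ell_0}\rho,\qquad\delta_g=e^{3T}\Big(\frac{\ell_{g0}}\rho+\frac{g\|\theta\|_\rho}{r_0\sqrt{\bar k_0}}\Big).$$

The *size* of a monomial is obtained by replacing each $U$-factor by $\delta$, $\Lambda$ by $\delta_\Lambda$, $\ell$ by $\delta_\ell$, $\ell_g$ and $\Theta_\alpha$ by $\delta_g$, and each uncounted factor by $1$. Let $\Omega$ be the region $0\le\tau\le T$, $|x-x_0|_\infty\le\frac14\rho e^{-\tau/2}$.

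**Theorem 4.** *Let $1\le N\le28$. There are constants $\delta_*,C>0$, depending only on $N$, with the following property. Suppose that real initial data satisfy*

$$\|q-q_0\|_\rho\le\delta_*,\qquad\|U\|_\rho+\|w\|_\rho+\delta_\Lambda+\delta_\ell+\delta_g\le\delta\le\delta_* .$$

*Let $d$ be the initial value of $\|w-w^N(a)\|_{\rho/2}$. Then the following hold.*

**(a) Existence.** *Equations (3) and their boundary conditions have a solution over $\Omega$. It is analytic in $x$, has $k,\epsilon>0$ above the bed, and is unique in the class specified in Appendix A.3.*

**(b) Attraction and accuracy.** *At each point of $\Omega$ with $\tau>0$,*

$$\|w-w^N(a)\|_{\mathcal Y}+|\mathcal Da-\mathcal Q^N(a)|\le C\big(d\,e^{-7\tau}+\delta^{N+1}\big).\tag{9}$$

**(c) Prediction.** *Delete monomials from $\mathcal Q^N$ so that each remaining one has at most one factor $\ell$ or $\ell_g$, keeping the leading terms $-2$ and $-U/2$. Let $\delta'$ be the largest size of a deleted monomial. The resulting model has a solution $a^\flat$ in $\Omega$ with the same initial values as $a$, and*

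$$|a-a^\flat|\le C(d+\delta^{N+1}+\delta') .$$

For example, suppose $\delta_\Lambda\le\delta^2$ and $\delta_g\le\delta^3$. Part (c) with $N=3$ then shows that the solution of (1) predicts $\log\eta$, $\log\bar k$, $\log\bar\epsilon$ and $\bar u/\sqrt{\bar k}$ with error $O(d+\delta^4)$.

The hypotheses are local. They allow the depth and the turbulence to change by order one over distances of order $\rho/\delta_*$.

## 5 Predictions of the new model

**Loss of memory.** In physical time the transient in (9) decays like $(1+2r_0t)^{-7/2}$. The decay is algebraic because mixing weakens as the turbulence decays. The slowest linear transient is driven by the dissipation profile $1-\frac53s^4$, whose rate is $-100/13$.

**Bed stress.** The stress on the bed is $(r\eta\sqrt{\bar k}/M)\,\hat\nu V_z$ at $z=0$, which is $r\eta\bar u$ to leading order. The $\mathcal Y$-norm controls this boundary value. Thus (9) also bounds the error in the stress reconstructed from the averages.

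**Range of validity.** The theorem has the following limits.

- It concerns the regime about which [1] expands, where mixing is faster than dissipation, production and advection. Since $\Lambda$ grows like $e^{3\tau}$, the regime lasts about $\frac13\log(1/\Lambda_0)$ mixing times at most.
- We have not computed $\delta_*$. The uniform flow predicted in [1] has $\Lambda\approx2.3$ and $|U|\approx2.3$. Neither that flow nor the dam break of [1] is justified here.
- It concerns hydrostatic flow. Its higher-order models therefore omit horizontal eddy diffusion and wave dispersion.
- It bypasses the series in $\gamma$ and says nothing about their convergence.
- The construction stops at degree 28 because $|U|^{28}U$ has rate $-29/2$, an eigenvalue of $L$. We do not know whether this resonance is actually forced.

## Appendix A The theory in this application

### A.1 Decay of the vertical modes: proof of Lemma 2

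Put $\mathcal A_jF=\frac12s^{-2}(F_z+js'F/s)_z$. Then $\mathcal A$ and $\mathcal A_N$ have $j=0$, and $\mathcal K$ has $j=2$. In this subsection unmarked norms are in $L^2(0,A)$.

**Resolvent.** Let $S\in L^2$, $|\lambda|\ge1$ and $|\arg\lambda|\le5\pi/8$. The weak form of $(\lambda-\mathcal A_j)F=s^{-2}S$ is

$$\lambda\int s^2F\zeta^*+\frac12\int(F_z+js'F/s)\zeta_z^*=\int S\zeta^* .$$

Here $F,\zeta\in H^1$, and both vanish at $z=0$ in the case of $Y_D$. The form is continuous by Hardy's inequality.

Take $\zeta=F$. Since $(s'/s)'=-s^{-2}-s^2$, the second term has real part

$$\tfrac12\|F_z\|^2+\tfrac j4\int(s^{-2}+s^2)|F|^2 .$$

The modulus of its imaginary part is at most $\frac j2\|F/s\|\|F_z\|$, which does not exceed the real part. So the whole form has modulus at least a fixed multiple of

$$e=|\lambda|\|sF\|^2+\|F_z\|^2 .$$

The Lax–Milgram lemma gives a unique solution, with $e\le C\|S\|\|F\|$. Integrating by parts with $(ss')'=1-3s^4$ gives

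$$\|F\|^2\le3\|sF\|^2+2\|sF\|\|F_z\|\le4|\lambda|^{-1/2}e .$$

Hence $\|F\|\le C|\lambda|^{-1/2}\|S\|$. Next take $\zeta=s^2F$, to get

$$|\lambda|\|s^2F\|^2+\|sF_z\|^2\le C\big(\|S\|\|s^2F\|+\|F\|\|sF_z\|+\|F\|^2\big).$$

Therefore $|\lambda|\|F\|_X\le C\|S\|$.

The equation now bounds the flux $I=F_z+js'F/s$ in $H^1$, and supplies the natural boundary conditions. For $j=0$ this bounds $F$ in $H^2$. For $j=2$ we have $F/s=s^{-3}\int_0^zs^2I\,dz$, which is bounded in $H^1$ by the scaling argument of Lemma 1. Then so is $F_z=I-2s'F/s$.

Thus all three operators are sectorial on $X$ with the stated domains, and their resolvents are compact.

**Eigenvalues.** Direct differentiation gives

$$\mathcal A_js^p=\tfrac12(p+j)\big[(p-1)s^{p-4}-(p+1)s^p\big].$$

So $\mathcal A$ and $\mathcal K$ are triangular on the powers $s^{4n+1}$, and $\mathcal A_N$ is triangular on the powers $s^{4n}$. For $n\ge0$ their respective eigenvalues are

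$$-(4n+1)(2n+1),\qquad-(4n+3)(2n+1),\qquad-2n(4n+1).$$

Each operator is symmetric in $L^2(s^{2+j}dz)$, where these powers span a dense subspace. Hence there are no other eigenvalues, and each is algebraically simple.

The diagonal blocks of $L$ are obtained by removing the mode $n=0$: by projection along $f$ for $\phi$ and $\psi$, and by restriction to zero average for $\chi$. The off-diagonal block $\Pi\mathcal C$ is bounded from $Y_N$ to $X$. The triangular formula for the resolvent of $L$ therefore preserves the sectorial bound and gives the stated spectrum. ∎

### A.2 A linear estimate

Let $\tau_*=\min(\tau,1)$. For a positive weight $m$, and a function $F$ on $(0,T]$ with values in a Banach space $X$, define

$$\|F\|_{X,m}=\sup_\tau\frac{\|F(\tau)\|}{m(\tau)}+\sup_{0<\tau-\tau'\le\tau_*/4}\Big(\frac{\tau_*}{\tau-\tau'}\Big)^{1/2}\frac{\|F(\tau)-F(\tau')\|}{m(\tau)} .$$

**Lemma 5.** *Let $L$, with domain $Y$, generate an analytic semigroup on $X$ with spectral bound less than $-\beta<0$. Let $-\beta m\le m'\le m$ and $n\ge0$. Then the solution of $Z'=(L-n/2)Z+F$ satisfies*

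$$\|Z\|_{Y,m}+n\|Z\|_{X,m}\le C\Big(\frac{(1+n)\|Z(0)\|_Y}{m(0)}+\|F\|_{X,m}\Big),$$

*where $C$ depends only on $L$ and $\beta$.*

*Proof.* Put $L_n=L-n/2$. For some $\tilde\beta>\beta$, and uniformly in $n$,

$$\|L_n^je^{\tau L_n}\|\le C\tau^{-j}e^{-\tilde\beta\tau}\quad(j=0,1,2),\qquad\|Z\|_Y+n\|Z\|_X\le C\|L_nZ\|_X .$$

So it suffices to bound $L_nZ$. The contribution of $Z(0)$ is immediate.

Normalise $\|F\|_{X,m}=1$, fix $\tau$, and split Duhamel's integral at $\tau_1=\tau-\tau_*/2$. On $[\tau-\tau_*/4,\tau]$, the earlier part contributes at most $Cm(\tau)$ to $L_nZ$ and at most $Cm(\tau)/\tau_*$ to its derivative.

In the later part write $F=F(\tau_1)+(F-F(\tau_1))$. The constant contributes $(e^{(\cdot-\tau_1)L_n}-1)F(\tau_1)$, which obeys the same two bounds. The remainder vanishes at $\tau_1$ and has $\frac12$-Hölder constant at most $Cm(\tau)\tau_*^{-1/2}$.

For such a forcing we use maximal Hölder regularity [15], [16, §4.3]. It states that $L_n$ applied to the Duhamel integral vanishes at $\tau_1$, and that its Hölder constant is at most $C$ times that of the forcing. This $C$ depends only on the three semigroup bounds above. The lemma follows. ∎

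### A.3 Existence: proof of Theorem 4(a)

**Local variables.** Put

$$x=x_0+\rho e^{-\tau/2}\xi,\qquad h=q-q_0+(0,0,2\tau),\qquad Z=(h_3,U,w).$$

At fixed $x$ we have $\partial_\tau=e^{h_3}\mathcal D$. So, at fixed $\xi$, (6) becomes

$$(\partial_\tau+\tfrac12\xi\cdot\nabla_\xi)(h_1,h_2)=\mathcal N_1,\qquad(\partial_\tau+\tfrac12\xi\cdot\nabla_\xi)Z=\tilde LZ+\mathcal N_2 .\tag{10}$$

The operator $\tilde L$ is triangular, with diagonal blocks $-2$, $-\frac12$ and $L$. Its off-diagonal entries are bounded functionals of $w\in\mathcal Y$, so it satisfies Lemma 5 with $\beta=1/4$. By Lemma 1, each term of $\mathcal N=(\mathcal N_1,\mathcal N_2)$ either is at least quadratic in $Z$ or contains a multiplier.

**Norms.** For $F=\sum F_\alpha(\tau)\xi^\alpha$ and $\frac14\le R\le1$, put

$$|F|_{X,m,R}=\sum_\alpha R^{|\alpha|}\|F_\alpha\|_{X,m} .$$

The subscripts $X$ and $Y$ now refer to $\mathcal X$ and $\mathcal Y$, together with any scalar components. Bounded multilinear maps act boundedly in these norms, with one factor carrying the weight and the others weight $1$. Hence the analytic maps of Lemma 1 act analytically on small elements.

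Take $m=e^{-\tau/4}+e^{\tau-T}$. Then $m\le2$, $m(0)\ge1$ and $\int_0^Tm\,d\tau\le5$. For $W=(h_1,h_2,Z)$ define

$$[W]_R=|(h_1,h_2)|_{X,1,R}+|Z|_{Y,m,R}+|\nabla_\xi W|_{X,1,R} .$$

**Linear bound.** On the coefficient of $\xi^\alpha$, the operator $\frac12\xi\cdot\nabla_\xi$ is multiplication by $|\alpha|/2$. Apply Lemma 5 to each coefficient of $Z$, with $n=|\alpha|$. For the coefficients of $h_1$ and $h_2$ with $\alpha\ne0$, apply it with $L=-\frac12$ and $n=|\alpha|-1$. For those with $\alpha=0$, simply integrate in $\tau$.

Summing shows that (10), with a prescribed right-hand side $\mathcal N$, has a solution with

$$[W]_R\le C(\delta_*+|\mathcal N|_{X,m,R}).\tag{11}$$

The factor $n$ in Lemma 5 supplies the bound on $\nabla_\xi W$. It does so in the norm of $\mathcal X$, which by Lemma 1 is all that advection needs.

**Contraction.** In (10) the multipliers appear as $\Lambda$, $\Theta$, $\ell e^{\tau/2}/\rho$ and $\ell_ge^{\tau/2}/\rho$. They grow like $e^{3\tau}$, $e^{5\tau/2}$, $e^{2\tau}$ and $e^{3\tau}$, times exponentials of linear combinations of $h$. For $[W]_R\le1$, their $m$-norms are therefore at most $C\delta_\Lambda$, $C\delta_g$, $C\delta_\ell$ and $C\delta_g$. For $\Theta$ we also use that the factors $e^{-|\alpha|\tau/2}$ in the Taylor coefficients of $\theta$ have uniformly bounded norm.

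Thus, on a small ball $[W]_R\le\delta_1$,

$$|\mathcal N(W)|_{X,m,R}\le C([W]_R^2+\delta),\qquad|\mathcal N(W)-\mathcal N(W')|_{X,m,R}\le C(\delta_1+\delta)[W-W']_R .$$

Choose $\delta_1$ small and then $\delta_*\ll\delta_1$. The contraction principle gives a unique solution in this ball, and it satisfies $[W]_1\le C\delta_*$. This ball is the uniqueness class in the theorem.

The solution is real. It is continuous in $\mathcal X$ at $\tau=0$, and for $\tau>0$ it is continuous in $\mathcal Y$ and differentiable in $\mathcal X$. Since $K/f$ and $E$ are uniformly close to $1$, $k$ and $\epsilon$ are positive above the bed. No constant depends on $T$.

**Size of $U$ and $w$.** The $(U,w)$ block of $\tilde L$ does not involve $h_3$. Its forcing has norm at most $C(\delta_*|(U,w)|_{Y,m,1}+\delta)$. So Lemma 5 gives

$$|(U,w)|_{Y,m,1}\le C\delta .\tag{12}$$

**Neighbouring stations.** Suppose the hypotheses hold, with the same $\rho$ and $T$, at all stations in a region. As $x_0'\to x_0$, the change between the two sets of variables $(\tau,\xi,h)$ tends to the identity. By Cauchy's estimate, the solution built at $x_0'$ then has $[W]_{1/2}\le C\delta_*$ in the variables of $x_0$, on their common time interval. By uniqueness the local solutions agree, and so they define one flow over the region. ∎

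### A.4 Accuracy: proof of Theorem 4(b)

By (12) and Cauchy's estimate, the following hold on $R=3/4$, in the variable $\xi$. Each counted factor has $m$-norm at most $C\delta$. Each uncounted factor is bounded. In particular $|w^N|_{Y,m,3/4}\le C\delta$.

Let $\mathcal E(w)$ be $\mathcal R(a,w)$ minus the derivative $\mathcal Dw^N$, computed from (7) with $\mathcal Q=\mathcal Q(a,w)$. Then $\hat w=w-w^N$ satisfies exactly

$$(\partial_\tau+\tfrac12\xi\cdot\nabla_\xi)\hat w=e^{h_3}\big[L\hat w+\mathcal E(w)-\mathcal E(w^N)+\mathrm{Res}\big],\qquad\mathrm{Res}=Lw^N+\mathcal E(w^N).\tag{13}$$

**The residual.** Multiply every counted factor by a complex number $\kappa$. The residual is then analytic and bounded in the $m$-norm for $|\kappa|\le c/\delta$, with $c$ a small constant. By Proposition 3 it is $O(\kappa^{N+1})$. Schwarz's lemma gives

$$|\mathrm{Res}|_{X,m,1/2}\le C\delta^{N+1}.$$

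The same argument bounds $\mathcal Q(a,w^N)-\mathcal Q^N$ by $C\delta^{N+1}$.

**The coupling.** By Lemma 1, the derivative of $\mathcal R$ with respect to $w$ is $O(\delta)$. The derivatives of $w^N$ with respect to $a$ and its $\xi$-derivatives are also $O(\delta)$, because $w^N$ has no term linear in $U$ alone.

The expression $\mathcal E$ involves finitely many $\xi$-derivatives of $w$, and these are controlled by reducing the radius. So, for $R'<R\le\frac12$ and any weight $\tilde m$ with $-7\tilde m\le\tilde m'\le\tilde m$,

$$|\mathcal E(w)-\mathcal E(w^N)|_{X,\tilde m,R'}\le C_{R,R'}\,\delta\,|\hat w|_{Y,\tilde m,R}.\tag{14}$$

**Iteration.** Choose radii $\frac12=R_0>R_1>\dots>R_N=\frac13$, and weights

$$m_j=d\,e^{-7\tau}+\delta^{j+1}m .$$

We claim that $|\hat w|_{Y,m_j,R_j}\le C$ for $0\le j\le N$. The case $j=0$ follows from (12).

For the inductive step, apply Lemma 5 to (13) with $\beta=7<100/13$ and weight $m_{j+1}$. Use (14), the inequality $\delta m_j\le m_{j+1}$, and $m_{j+1}(0)\ge d$. This gives

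$$|\hat w|_{Y,m_{j+1},R_{j+1}}\le C_1'\delta_*|\hat w|_{Y,m_{j+1},R_{j+1}}+C\big(1+|\hat w|_{Y,m_j,R_j}+\delta^{N-1-j}\big).$$

The first term on the right comes from $(e^{h_3}-1)L\hat w$. It is finite because $T$ is finite, and for small $\delta_*$ it is absorbed on the left. This proves the claim.

The case $j=N$ is the first half of (9). Finally,

$$\mathcal Da-\mathcal Q^N=[\mathcal Q(a,w)-\mathcal Q(a,w^N)]+[\mathcal Q(a,w^N)-\mathcal Q^N],$$

and $\mathcal Q$ is Lipschitz in $w$ and $\nabla_\xi w$. Hence

$$|\mathcal Da-\mathcal Q^N|_{X,m_N,1/4}\le C,\tag{15}$$

which is the second half. ∎

### A.5 Prediction: proof of Theorem 4(c)

The truncated model contains only first derivatives of $a$, and these enter linearly with a factor $\ell$ or $\ell_g$. In the local variables it has the form (10) without $w$, and with $\tilde L=\operatorname{diag}(-2,-\frac12)$. The contraction of §A.3 with $R=\frac14$ therefore gives its solution $a^\flat$.

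The true amplitudes lie in the same ball and have the same initial values. They satisfy the same equations with an extra forcing. By (15), the inequality $e^{-7\tau}\le m$, and the bounds on the deleted monomials, this forcing has $m$-norm at most $C(d+\delta^{N+1}+\delta')$.

Subtract the two systems and apply (11) with zero initial data. The Lipschitz term is absorbed as before, leaving

$$[a-a^\flat]_{1/4}\le C(d+\delta^{N+1}+\delta').$$

This bounds $|a-a^\flat|$ throughout $\Omega$. ∎
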